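\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\{0,1\}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}

\title{A short proof of Samorodnitsky's inequality\\ for functions on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Samorodnitsky's functional form of the edge-isoperimetric inequality on $\Q$, and hence of his sharp bound on the mean time a random walk takes to leave a subset of the cube.

The proof is an induction whose step is the sum of three inequalities. It uses no shifting, and the only analytic fact it needs is that $2^u \le 1+u$ on $[0,1]$.
\end{abstract}

\section{Introduction}

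An isoperimetric inequality bounds the boundary of a set from below in terms of its size. Our ambient space is the Hamming cube $\Q$, in which $x$ and $y$ are adjacent, written $x \sim y$, when they disagree in exactly one place. If $\partial A$ denotes the set of edges leaving a nonempty set $A$, the {\it edge-isoperimetric} inequality \cite{Harper,Hart} reads
\begin{equation}
\label{ineq:sets}
|\partial A| \ge |A| \cdot \log_2\left(\frac{2^n}{|A|}\right).
\end{equation}

To pass from sets to functions, one replaces the boundary by the {\it Dirichlet form}
\[
\E(g,g) = \Ex_x \sum_{y \sim x} (g(x)-g(y))^2,
\]
where $x$ is uniform in the cube. The logarithmic Sobolev inequality \cite{Gross} implies (see \cite{FS}) that
\[
\E(g,g) \ge 2\, \Ex g^2 \cdot \ln\left(\frac{\Ex g^2}{(\Ex |g|)^2}\right).
\]
On characteristic functions this yields (\ref{ineq:sets}) with $\ln$ in place of $\log_2$, and the constant $2$ cannot be increased \cite{FS}. Samorodnitsky \cite{Sam} found a different inequality for functions, which contains (\ref{ineq:sets}) with no loss.

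\begin{theorem}[\cite{Sam}]
\label{thm:main}
If $A \subseteq \Q$ is nonempty and $g: \Q \to \mathbb{R}$ vanishes outside $A$, then
\begin{equation}
\label{ineq:main}
\E(g,g) \ge \frac{2}{2^n \cdot |A|} \log_2\left(\frac{2^n}{|A|}\right) \cdot \left(\sum_{x \in A} |g(x)|\right)^2.
\end{equation}
\end{theorem}

He also showed that the theorem can be restated in terms of random walks. Start a simple random walk on the cube at a uniformly chosen point of $A$, and let $Y$ be the number of steps until it first lands outside $A$. The expectation $\Ex Y$ is the {\it mean first exit time} of $A$.

\begin{theorem}[\cite{Sam}]
\label{thm:walk}
Every nonempty proper subset $A$ of $\Q$ satisfies
\[
\Ex Y \le \frac{n}{\log_2\left(2^n/|A|\right)},
\]
and subcubes attain this bound.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{Sam} makes $g$ monotone by shifting and then argues by induction on $n$. After an averaging and a minimization, the induction step comes down to the sign of a discriminant. This leads to two inequalities in one variable, which are checked by calculus, using derivatives of order up to three. Chang, Sun and Yu \cite{CSY} adapted this induction to increasing sets under a biased measure. These are the only earlier treatments we know of.

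This paper gives a much shorter proof. From \cite{Sam} we keep the induction over two half-cubes, and the idea of estimating the edges between them by the sums of $g$ over the halves. We change the statement being proved: the square on the right of (\ref{ineq:main}) is replaced by a tangent line. Such a linearization is a standard device, familiar from the variational description of torsional rigidity (see \cite{PS}). The new observation is that, in this form, the induction step is an exact cancellation. The larger half of $A$ loses some amount $\theta$ in the logarithmic factor, the smaller half gains at least $\theta$, and the edges between the halves make up the difference.

In Section~\ref{sec:walk} we recall how Theorem~\ref{thm:walk} follows from Theorem~\ref{thm:main}. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:biased} shows that the same argument gives the inequality of \cite{CSY}.

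\section{The random walk form of Theorem~\ref{thm:main}}
\label{sec:walk}

It is convenient to drop the normalization and count each edge of the cube once. Put
\[
D(g) = \sum_{\{x,y\}:\ x \sim y} (g(x)-g(y))^2 = 2^{n-1} \cdot \E(g,g).
\]
With $k = \log_2(2^n/|A|)$, inequality (\ref{ineq:main}) becomes
\begin{equation}
\label{ineq:D}
D(g) \ge \frac{k}{|A|} \cdot \left(\sum_{x \in A} |g(x)|\right)^2.
\end{equation}

To deduce Theorem~\ref{thm:walk}, let $h(x)$ be the expected exit time of the walk started at $x$. It is finite, since the cube is connected and $A$ is a proper subset. The function $h$ vanishes outside $A$, and conditioning on the first step gives $\sum_{y \sim x} (h(x)-h(y)) = n$ for $x \in A$. Hence
\[
D(h) = \sum_x h(x) \sum_{y \sim x} (h(x)-h(y)) = n \sum_{x \in A} h(x) = n |A| \cdot \Ex Y.
\]
By (\ref{ineq:D}), we also have $D(h) \ge k |A| \cdot (\Ex Y)^2$. Therefore $\Ex Y \le n/k$.

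If $A$ is a subcube, then $k$ is its codimension. Each step from a point of $A$ exits with probability $k/n$, and so $\Ex Y = n/k$. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We prove the following linearized form of (\ref{ineq:D}).

\begin{proposition}
\label{pro:linear}
Let $k \ge 0$ be a real number, and let $A \subseteq \Q$ be a set, possibly empty, with $|A| \le 2^{n-k}$. Then every function $g \ge 0$ vanishing outside $A$ satisfies
\begin{equation}
\label{ineq:linear}
D(g) \ge k \cdot \sum_{x \in A} \big(2g(x)-1\big).
\end{equation}
\end{proposition}

This implies the theorem. Indeed, $D(g) \ge D(|g|)$, and (\ref{ineq:D}) is homogeneous in $g$ and trivial for $g = 0$. So we may take $g \ge 0$ with $\sum_x g(x) = |A|$. For such $g$, and for $k = \log_2(2^n/|A|)$, both (\ref{ineq:D}) and (\ref{ineq:linear}) say that $D(g) \ge k|A|$.

\begin{proof}[Proof of Proposition~\ref{pro:linear}]
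We use induction on $n \ge 0$. Let $w$ be the sum on the right of (\ref{ineq:linear}). If $w \le 0$ there is nothing to prove. Otherwise $A$ is nonempty, and it is enough to treat the largest admissible $k$. Thus we assume $|A| = 2^{n-k}$. For $n = 0$ this forces $k = 0$, and the claim holds.

For $n \ge 1$, split $A$ and $g$ according to the last coordinate, obtaining sets $A_0, A_1$ and functions $g_0, g_1$ on $\{0,1\}^{n-1}$. Then
\begin{equation}
\label{iden:split}
D(g) = D(g_0) + D(g_1) + \sum_x \big(g_0(x)-g_1(x)\big)^2.
\end{equation}

\noindent {\bf Notation}:
\begin{itemize}
\item Put $t_i = |A_i|$, $s_i = \sum_x g_i(x)$ and $w_i = 2s_i - t_i$, so that $w = w_0 + w_1$.
\item Assume, by symmetry, that $t_0 \ge t_1$, and define $\theta \in [0,1]$ by $t_0 = 2^{\theta} \cdot |A|/2$.
\end{itemize}

\noindent {\it Edges inside the halves.} Since $t_0 t_1 \le (|A|/2)^2$, we have $t_1 \le 2^{-\theta} \cdot |A|/2$. That is,
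\[
t_0 = 2^{(n-1)-(k-\theta)} \qquad \mbox{and} \qquad t_1 \le 2^{(n-1)-(k+\theta)}.
\]
Here $k - \theta \ge 0$, because $t_0 \le 2^{n-1}$. So the induction hypothesis gives
\begin{equation}
\label{ineq:halves}
D(g_0) \ge (k-\theta)\, w_0 \qquad \mbox{and} \qquad D(g_1) \ge (k+\theta)\, w_1.
\end{equation}

\noindent {\it Edges between the halves.} By convexity, $2^u \le 1+u$ on $[0,1]$. Hence $t_0 + t_1 = 2^{1-\theta} t_0 \le (2-\theta)\, t_0$, which means that $\theta t_0 \le t_0 - t_1$. Using in turn $z^2 \ge \theta(2z - \theta)$, the nonnegativity of $g_1$, and this last bound, we get
\begin{equation}
\label{ineq:cross}
\begin{split}
\sum_x \big(g_0(x)-g_1(x)\big)^2 &\ge \theta \sum_{x \in A_0} \big(2g_0(x) - 2g_1(x) - \theta\big) \\
&\ge \theta\, (2s_0 - 2s_1 - \theta t_0) \ \ge\ \theta\, (w_0 - w_1).
\end{split}
\end{equation}

Substituting (\ref{ineq:halves}) and (\ref{ineq:cross}) in (\ref{iden:split}), we conclude that
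\[
D(g) \ge (k-\theta)\, w_0 + (k+\theta)\, w_1 + \theta\, (w_0 - w_1) = k w,
\]
as required.
\end{proof}

\begin{remark}
The cases of equality can be read off the proof. Suppose that $|A| = 2^{n-k}$ with $k > 0$, and that (\ref{ineq:linear}) is an equality. We claim that $A$ is a subcube and $g = 1_A$.

All the inequalities in (\ref{ineq:halves}) and (\ref{ineq:cross}) must be tight. From (\ref{ineq:cross}) we get $g_0 - g_1 = \theta \cdot 1_{A_0}$ and, since $2^u$ is strictly convex, $\theta \in \{0,1\}$. If $\theta = 0$, then $g_0 = g_1$, and by induction each $A_i$ is a subcube with $g_i = 1_{A_i}$. If $\theta = 1$, then $A_1$ is empty and $g_0 = 1_{A_0}$. Moreover, $A_0$ is either all of $\{0,1\}^{n-1}$ or, by induction, a smaller subcube. In both cases the claim follows.
\end{remark}

\section{Proof of the biased inequality}
\label{sec:biased}

Let $0 < p < 1$ and $q = 1-p$. Let $\mu_p$ be the product measure under which each coordinate is $1$ with probability $p$, and write $\Ex_p$ and $\E_p$ for the expectation and the Dirichlet form with $x$ drawn from $\mu_p$. A set is {\it increasing} if it is closed under changing a $0$ to a $1$. In our normalization, the inequality of Chang, Sun and Yu is as follows.

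\begin{theorem}[\cite{CSY}]
If $A \subseteq \Q$ is nonempty and increasing, and $g: \Q \to \mathbb{R}$ vanishes outside $A$, then
\[
p \cdot \E_p(g,g) \ge \frac{\log_p \mu_p(A)}{\mu_p(A)} \cdot \left(\Ex_p |g|\right)^2.
\]
\end{theorem}

\begin{proof}
Replacing $g$ by $|g|$ and scaling so that $\Ex_p g = \mu_p(A)$, we see that it suffices to show
\[
p \cdot \E_p(g,g) \ge k \cdot \big(2\,\Ex_p g - \mu_p(A)\big)
\]
whenever $k \ge 0$, the set $A$ is increasing with $\mu_p(A) \le p^k$, and $g \ge 0$ vanishes outside $A$. We use induction on $n$. As in Proposition~\ref{pro:linear}, we may assume $\mu_p(A) = p^k$ and $n \ge 1$.

Put $t_i = \mu_p(A_i)$ and $w_i = 2\,\Ex_p g_i - t_i$. Then $p t_1 + q t_0 = p^k$, and $t_1 \ge t_0$ since $A$ is increasing. Hence $t_1 = p^{k-\theta}$ for some $0 \le \theta \le \min\{1,k\}$. Convexity of $u \mapsto p^u$ gives
\[
p^k \le p \cdot p^{k-\theta} + q \cdot p^{k + p\theta/q} \qquad \mbox{and} \qquad p^k = p^{\theta} t_1 \le (1 - q\theta)\, t_1.
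\]
The first bound says that $t_0 \le p^{k+p\theta/q}$. The second says that $\theta t_1 \le t_1 - t_0$, and so, as in (\ref{ineq:cross}),
\[
\Ex_p (g_1-g_0)^2 \ge \theta\, \big(2\,\Ex_p g_1 - 2\,\Ex_p g_0 - \theta t_1\big) \ge \theta\, (w_1 - w_0).
\]
Since $\E_p(g,g) = p\, \E_p(g_1,g_1) + q\, \E_p(g_0,g_0) + \Ex_p (g_1-g_0)^2$, the induction hypothesis yields
\[
p \cdot \E_p(g,g) \ge p(k-\theta)\, w_1 + (qk + p\theta)\, w_0 + p\theta\, (w_1 - w_0) = k\, (p w_1 + q w_0).
\]
This is the claim, because $p w_1 + q w_0 = 2\,\Ex_p g - \mu_p(A)$.
\end{proof}

\end{document}
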